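\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tx}{\tilde{x}}

\title[Pseudo-Riemannian hyperbolic factors]{Pseudo-Riemannian hyperbolic factors of closed manifolds}
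\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group acting properly discontinuously and cocompactly on a product need not act properly on the factors, even after taking closures, when the isotropy is noncompact.
We study products of the pseudo-Riemannian hyperbolic space $\HH^{p,q}$ with an arbitrary Riemannian manifold.
Outside the case of three-dimensional anti-de Sitter space, we prove that the closure of the projection to $\OO(p,q+1)$ always acts properly and cocompactly.
Either it is virtually contained in a reductive group of real rank one, or it is discrete up to a compact factor.
It follows that adding a Riemannian factor never creates a compact quotient, and that closed Lorentzian manifolds with an anti-de Sitter factor of dimension at least four are governed by closed anti-de Sitter manifolds.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
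\section{Introduction}

A uniform lattice in a product of two groups may be irreducible, with dense projections to both factors.
In Riemannian geometry of nonpositive curvature this is a rigid phenomenon: Eberlein \cite{ebe82} showed that, in the absence of a Euclidean factor, it occurs only over symmetric de Rham factors.
This paper proves a theorem of the same kind when one factor is a pseudo-Riemannian space of constant negative curvature.
Point stabilizers are then noncompact, and the first difficulty is to show that the projection acts properly at all.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Compact quotients of $\HH^{p,q}$ and of its products}

Throughout, $p,q\geq 1$ are integers, $V=\RR^{p,q+1}$ carries a symmetric bilinear form $\langle\cdot,\cdot\rangle$ of signature $(p,q+1)$, and $G=\OO(p,q+1)$.
The hyperboloid
$$X=\{x\in V ~|~ \langle x,x\rangle=-1\}$$
has signature $(p,q)$ and curvature $-1$, and $\HH^{p,q}=X/\{\pm 1\}$.
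The universal covering $\tX$ equals $X$ for $q\geq 2$.
For $q=1$ it is an infinite cyclic covering, the anti-de Sitter space of dimension $p+1$.
Each isometry of $\tX$ descends to an element of~$G$.

The space $\HH^{p,q}$ has compact quotients when $(p,q)$ is $(2k,1)$, $(4k,3)$ or $(8,7)$ \cite{kul81,ky05}, and Kobayashi's space form conjecture \cite{kob22} predicts that there are no other cases.
Let $\nu(q)$ be the number of integers in $[1,q]$ congruent to $0$, $1$, $2$ or $4$ modulo~$8$.
We recall two recent results in this direction.

\begin{fact}[Kassel--Morita--Tholozan \cite{kmt}, Li--Riestenberg \cite{lr}] \label{fact:known}
If $\HH^{p,q}$ has a compact quotient, then $2^{\nu(q)}$ divides~$p$, and $(p,q)\neq(4,2)$.
\end{fact}

Now let $Y$ be a connected Riemannian manifold.
Every isometry of $\tX\times Y$ respects the product, because the vectors tangent to $Y$ are exactly those with a bounded orbit under the holonomy of the Levi-Civita connection.
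A group $\Gamma$ of isometries of $\tX\times Y$ thus comes with a representation
$$\rho:\Gamma\longrightarrow G.$$
A compact quotient of $\HH^{p,q}\times Y$, or of any connected covering of it, is a compact quotient of some such $\tX\times Y$, so we always work with~$\tX$.

\begin{definition}
The group $\Gamma$ is \emph{standard} if a finite-index subgroup of $\rho(\Gamma)$ lies in a closed connected subgroup of $G$ acting properly on~$X$.
The same term is used for subgroups of~$G$.
\end{definition}

When $Y$ is a point, the Sharpness Theorem of Kassel--Tholozan \cite{kt} shows that $\rho(\Gamma)$ is an Anosov subgroup for every compact quotient of $\HH^{p,q}$.
When $Y$ is a symmetric space of noncompact type their theorem still applies, but the corank is at least two and it gives no Anosov property.
For general $Y$ there is no ambient reductive group.
In either case $\Gamma$ need not be word hyperbolic and $\rho(\Gamma)$ need not be discrete (Example~\ref{ex:irreducible}).

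%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Goals of the paper}

We have three aims.
The first is to show that $\rho(\Gamma)$ has a properly acting closure, with no hypothesis on~$Y$.
The second is to describe this closure, and so to reduce the existence and classification problems for $\HH^{p,q}\times Y$ to those for $\HH^{p,q}$.
The third is to extend the divisibility condition of Fact~\ref{fact:known} to products whose second factor carries no invariant geometric structure.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Properness of the projection}

Our main result is the following.

\begin{theorem} \label{thm:main}
Suppose $(p,q)\neq(2,1)$.
Let $Y$ be a connected Riemannian manifold and $\Gamma$ a group of isometries of $\tX\times Y$ acting properly discontinuously and cocompactly.
Then the closure of $\rho(\Gamma)$ in $G$ acts properly and cocompactly on~$X$.
\end{theorem}

The statement is false for $(p,q)=(2,1)$: see Example~\ref{ex:AdS3}.

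\begin{theorem} \label{thm:dichotomy}
In the setting of Theorem~\ref{thm:main}:
\begin{enumerate}[(1)]
  \item if $\Gamma$ is standard, then a finite-index subgroup of $\rho(\Gamma)$ lies in a connected reductive subgroup of $G$ of real rank one acting properly and cocompactly on~$X$;
  \item if $\Gamma$ is not standard, then there are commuting subgroups $\Delta$ and $C$ of~$G$ such that a finite-index subgroup of $\rho(\Gamma)$ lies in $\Delta\times C$, where $C$ is compact and connected, and $\Delta$ is a torsion-free, discrete, nonstandard group acting properly discontinuously and cocompactly on~$X$.
\end{enumerate}
\end{theorem}

The compact factor cannot be omitted (Example~\ref{ex:compact}).

\begin{corollary} \label{cor:existence}
Let $Y$ be a connected Riemannian manifold.
If $\tX\times Y$ has a compact quotient, then so does $\HH^{p,q}$.
In particular, $\HH^{4,2}\times Y$ has no compact quotient.
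\end{corollary}

\begin{corollary} \label{cor:fiber}
In the setting of Theorem~\ref{thm:main}, suppose that $\Gamma$ acts freely and that $\rho(\Gamma)$ is discrete; the latter is automatic if the Zariski closure of $\rho(\Gamma)$ contains $\SO(p,q+1)_0$.
Then a finite covering of $\Gamma\backslash(\tX\times Y)$ is a fiber bundle over a compact quotient of~$X$, whose fibers are tangent to the factor~$Y$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Link with closed Lorentzian manifolds}

Closed locally symmetric Lorentzian manifolds are geodesically complete, by Allout--Hanounah \cite{ah25} and earlier work including that of Leistner--Munn \cite{lm22}.
Their universal covering is therefore the product of a Lorentzian symmetric space which is flat or indecomposable with a Riemannian symmetric space.
These manifolds are studied by Allout \cite{all26}, where the compact quotients with an anti-de Sitter factor of dimension at least four are the subject of Question~4.10.
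For $q=1$ our results describe these quotients, and local symmetry of the other factor plays no role.

\begin{corollary} \label{cor:Lorentz}
Let $M$ be a closed Lorentzian manifold whose universal covering is the product of the anti-de Sitter space of dimension $n\geq 4$ with a Riemannian manifold.
Then $n$ is odd, and either $\pi_1(M)$ is standard, or $\rho(\pi_1(M))$ is virtually contained in the product of a compact group with the holonomy group of a nonstandard closed anti-de Sitter $n$-manifold.
\end{corollary}

\begin{remark}
Zeghib \cite{zeg98} conjectured that closed anti-de Sitter manifolds of dimension at least five are standard.
We prove nothing about this conjecture, nor about Kobayashi's.
What we prove is that in each signature, both statements hold for all products with a Riemannian manifold as soon as they hold for $\HH^{p,q}$ alone.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%
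\subsection{Arbitrary second factors}

Part of the argument does not use the metric of~$Y$.
It applies for instance to pseudo-Riemannian second factors of any signature.

\begin{theorem} \label{thm:any}
Let a group act on $\tX$ by isometries and on a nonempty manifold $Y$ by homeomorphisms.
If the diagonal action on $\tX\times Y$ is properly discontinuous and cocompact, then $2^{\nu(q)}$ divides~$p$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Method and earlier work}

No group acts cocompactly on a single leaf $\tX\times\{b\}$ in general.
We replace the missing action by a map from $X$ to the Riemannian symmetric space of $G$, which we call a uniform section.
We show that its image is uniformly regular.
For $Y$ a point this is the Sharpness Theorem for $\HH^{p,q}$, and the idea of deriving such an estimate from cocompactness is due to Kassel--Tholozan \cite{kt}.
As in their work, the Morse lemma of Kapovich--Leeb--Porti \cite{klp18} then provides a limit set.

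When $Y$ is Riemannian, all leaves have the same limit set, which is therefore invariant under $\rho(\Gamma)$.
It remains to control the stabilizer of this set.
The general scheme is that of Greenberg's work \cite{gre74} on commensurators of Kleinian groups, but in our setting properness is the point that needs proof, and it is there that the exception $(2,1)$ appears.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Organization of the paper}

Section~\ref{sec:reminders} fixes notation and states the results we quote.
Uniform sections are constructed in Section~\ref{sec:sections}.
Their limit sets are studied in Section~\ref{sec:limit}, which ends with the proof of Theorem~\ref{thm:any}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proper}, and Theorem~\ref{thm:dichotomy} and its corollaries in Section~\ref{sec:structure}.
Section~\ref{sec:examples} contains examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
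\section{Reminders and basic facts} \label{sec:reminders}

We set $r=q+1\geq 2$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Riemannian symmetric space}

Let $\Sy$ be the set of negative definite $r$-planes of~$V$, with a basepoint~$o$.
For $y\in\Sy$, write $v=v_-+v_+$ with $v_-\in y$ and $v_+\in y^{\perp}$, and define a Euclidean norm by
$$|v|_y^2=\langle v_+,v_+\rangle-\langle v_-,v_-\rangle.$$
Then $|gv|_{gy}=|v|_y$ for $g\in G$, we have $|x|_y=1$ for $x\in X\cap y$, and
\begin{equation} \label{eqn:CS}
|\langle v,w\rangle|\leq |v|_y\,|w|_y.
\end{equation}

For $y,y'\in\Sy$, the Cartan decomposition gives numbers $\mu_1\geq\dots\geq\mu_r\geq 0$, with $\mu_i=0$ for $i>p$, and $|\cdot|_y$-orthonormal vectors $e_i\in y$ and $f_i\in y^{\perp}$ (the latter for $i\leq p$) such that
\begin{equation} \label{eqn:Cartan}
y'=\mathrm{span}\big(\cosh(\mu_i)\,e_i+\sinh(\mu_i)\,f_i\big)_{1\leq i\leq r}.
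\end{equation}
We write $\mu_i=\mu_i(y,y')$.
The vectors $e_i\pm f_i$ are orthogonal for both norms, and $|e_i\pm f_i|_{y'}=e^{\mp\mu_i}|e_i\pm f_i|_y$.
Consequently $d:=\mu_1$ is a proper $G$-invariant metric on~$\Sy$, with
\begin{equation} \label{eqn:d}
e^{d(y,y')}=\max_{v\neq 0}\frac{|v|_{y}}{|v|_{y'}},
\end{equation}
and $\mu_r$ is $1$-Lipschitz for $d$ in each variable.
Taking $u=e_r$, we also see that
\begin{equation} \label{eqn:u}
\text{there exists } u\in X\cap y \text{ with } |u|_{y'}\leq e^{\mu_r(y,y')}.
\end{equation}
Distances in $\Sy$ always refer to~$d$.

The Riemannian distance of $\Sy$ lies between $d$ and $\sqrt{r}\,d$.
It is nonpositively curved, so finitely many weighted points have a barycenter, which depends continuously and equivariantly on the data and lies in their closed convex hull.
For $x\in X$, the set
$$\Sy_x=\{y\in\Sy ~|~ x\in y\}$$
is the fixed-point set of the reflection in $x^{\perp}$, hence is convex.

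If $\mu_r(y,y')>0$, then $W(y,y')=\mathrm{span}(e_i+f_i)$ is a well-defined isotropic $r$-plane.
We use the following standard properties of a sequence $(y_n)$ with $\mu_r(o,y_n)\to+\infty$.
It converges in the Grassmannian of $V$ to a plane $W$ if and only if $W(o,y_n)\to W$; in that case, any sequence at bounded distance from $(y_n)$ also converges to~$W$.

Finally, if $W$ is an isotropic $r$-plane, then $W^{\perp}/W$ is positive definite, so that
\begin{equation} \label{eqn:Wperp}
\text{every isotropic vector of } W^{\perp} \text{ belongs to } W.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Regular quasi-isometric embeddings}

We need the following case of \cite[Th.\,1.3 \& 1.4]{klp18}.

\begin{fact}[\cite{klp18}] \label{fact:KLP}
Suppose $p\geq r$.
Let $Z$ be a connected, locally finite graph whose vertices are points of~$\Sy$.
Suppose that for some $L\geq 1$ and all vertices $z,z'$,
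$$L^{-1}d_Z(z,z')-L\leq\mu_r(z,z')\leq\mu_1(z,z')\leq L\,d_Z(z,z').$$
Then $Z$ is Gromov hyperbolic, and there is a continuous map $\xi$ from $\partial_{\infty}Z$ to the space of isotropic $r$-planes such that:
\begin{enumerate}[(1)]
  \item if vertices $z_n$ converge to $\eta\in\partial_{\infty}Z$, then $z_n\to\xi(\eta)$ in the Grassmannian;
  \item $\xi(\eta)\cap\xi(\eta')=\{0\}$ for $\eta\neq\eta'$;
  \item\label{item:contract} there is $c>0$ such that for any geodesic ray $(z_n)_{n\geq 0}$ with endpoint~$\eta$, we have $|v|_{z_n}\leq c\,e^{-n/c}\,|v|_{z_0}$ for all $v\in\xi(\eta)$ and $n\geq 0$.
\end{enumerate}
\end{fact}

For $p>r$ the function $\mu_r$ is a simple root of~$G$, and the hypothesis is uniform regularity for that root.
For $p=r$ one first embeds $V$ into $\RR^{p+1,r}$.
Property~\eqref{item:contract} is a translation of the Morse lemma.
Indeed, for $k$ large and $n\leq k$, the point $z_n$ is uniformly close to the Weyl cone with tip $z_0$ associated with $W(z_0,z_k)$.
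By \eqref{eqn:Cartan}, a point $y'$ of this cone satisfies $|v|_{y'}\leq e^{-\mu_r(z_0,y')}|v|_{z_0}$ on $W(z_0,z_k)$, and one lets $k\to+\infty$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Hyperbolic locally compact groups}

A locally compact group is \emph{hyperbolic} if it is compactly generated with a Gromov hyperbolic word metric.
We use two results of Caprace--Cornulier--Monod--Tessera \cite[Th.\,A \& Prop.\,5.10]{ccmt}.

\begin{fact}[\cite{ccmt}] \label{fact:CCMT}
Let $J$ be a hyperbolic locally compact group with infinite boundary.
If $J$ is amenable, then it is not unimodular.
If $J$ is not amenable, then its quotient by some compact normal subgroup is either totally disconnected or a virtually connected simple Lie group of real rank one.
\end{fact}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cocompact actions on products yield uniform sections} \label{sec:sections}

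\begin{definition} \label{def:uniform}
A \emph{uniform section} is a continuous map $s:X\to\Sy$, with $x\in s(x)$ for all~$x$, for which there is a nondecreasing function $D$ such that
$$|x'|_{s(x)}\leq R \quad\Longrightarrow\quad d\big(s(x),s(x')\big)\leq D(R)$$
for all $x,x'\in X$ and $R\geq 1$.
\end{definition}

This section is devoted to the following statement.

\begin{proposition} \label{prop:section}
Let $\Gamma$ act on $\tX\times Y$ as in Theorem~\ref{thm:any}, and let $\rho:\Gamma\to G$ be the associated representation.
\begin{enumerate}[(1)]
  \item\label{item:exists} There is a uniform section whose image $N$ lies in a bounded neighborhood of $\rho(\Gamma)\cdot o$.
  \item\label{item:parallel} If moreover $Y$ is a connected Riemannian manifold on which $\Gamma$ acts by isometries, then $\rho(\gamma)N$ is at finite Hausdorff distance from $N$ for each $\gamma\in\Gamma$.
\end{enumerate}
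\end{proposition}

We denote by $x,x',\dots$ the images in $X$ of points $\tx,\tx',\dots$ of~$\tX$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{An equivariant map}

Let $s_0(x)\in\Sy_x$ be the midpoint of $o$ and its reflection in $x^{\perp}$.
Choose a continuous, compactly supported function $\chi\geq 0$ on $\tX\times Y$ whose $\Gamma$-translates have no common zero.
For $m=(\tx,b)$, let $\sigma(m)$ be the barycenter of the points $\rho(\gamma)\,s_0(\rho(\gamma)^{-1}x)\in\Sy_x$ with weights $\chi(\gamma^{-1}m)$, for $\gamma\in\Gamma$.
By proper discontinuity, locally only finitely many weights are nonzero.
We obtain a continuous $\rho$-equivariant map
$$\sigma:\tX\times Y\longrightarrow\Sy \qquad\text{with } x\in\sigma(\tx,b).$$
By cocompactness, its image lies in a bounded neighborhood of $\rho(\Gamma)\cdot o$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Angle functions}

This subsection is needed only because $\tX\neq X$ when $q=1$.
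In that case, for $y\in\Sy$, the orthogonal projection $X\to y\smallsetminus\{0\}$ is a homotopy equivalence.
Composing with the polar angle gives a function $\theta_y:\tX\to\RR$, defined up to sign and an additive constant.
For $q\geq 2$ we set $\theta_y=0$.
We fix a choice of $\theta:=\theta_o$.

\begin{lemma} \label{lem:angle}
For all $y,y'\in\Sy$ and $\tx,\tx'\in\tX$,
$$|\theta_y(\tx)-\theta_y(\tx')|\leq|\theta_{y'}(\tx)-\theta_{y'}(\tx')|+3\pi.$$
\end{lemma}

\begin{proof}
We may assume $q=1$.
Both functions extend to the universal covering of the cone of negative vectors.
The segment from $x$ to its projection on $y'$ stays in this cone.
Along it $\theta_{y'}$ is constant, and $\theta_y$ varies by less than~$\pi$ because the segment projects to a segment of $y\smallsetminus\{0\}$.
The same holds for~$x'$.
We are thus reduced, with an error of $2\pi$, to two points lying over $y'\smallsetminus\{0\}$.
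The projection $y'\to y$ is a linear isomorphism, so it preserves the number of complete half-turns made by a path.
This adds an error of at most~$\pi$.
\end{proof}

\begin{lemma} \label{lem:bounded}
There is a nondecreasing function $D_1$ such that
$$d\big(\sigma(\tx,b),\sigma(\tx',b)\big)\leq D_1(R)$$
whenever $|x'|_{\sigma(\tx,b)}\leq R$ and $|\theta(\tx)-\theta(\tx')|\leq R$.
\end{lemma}

\begin{proof}
Set $y=\sigma(\tx,b)$.
The norm $|\cdot|_y$ induces a complete Riemannian metric on~$\tX$.
Write $x'=\cosh(t)\,e+\sinh(t)\,f$ with $t\geq 0$ and unit vectors $e\in y$ and $f\in y^{\perp}$.
One can go from $\tx$ to $\tx'$ by moving first over the sphere $X\cap y$, and then over the arc $\tau\mapsto\cosh(\tau)\,e+\sinh(\tau)\,f$.
The first part has length at most $R+3\pi$ by Lemma~\ref{lem:angle}, and the second has length at most $\sqrt{2}\sinh t\leq R$.

The condition that $\tx'$ be within distance $2R+3\pi$ of $\tx$, for the metric induced by $\sigma(\tx,b)$, is $\Gamma$-invariant.
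By cocompactness we may assume that $(\tx,b)$ lies in a fixed compact set.
Then $(\tx',b)$ lies in a compact set depending only on~$R$, on which $\sigma$ is bounded.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Proposition~\ref{prop:section}}

Fix $b\in Y$.
For $x\in X$, let $s(x)\in\Sy_x$ be the barycenter of the points $\sigma(\tx,b)$, where $\tx$ ranges over the lifts of~$x$, with weights $\max(0,2\pi-|\theta(\tx)|)$.
The map $s$ is continuous.
Set $\tX_R=\{|\theta|\leq R\}$ and note that $\tX_{\pi}$ projects onto~$X$.
Lemma~\ref{lem:bounded}, applied to pairs of lifts of the same point, gives
\begin{equation} \label{eqn:s-sigma}
d\big(s(x),\sigma(\tx,b)\big)\leq\sqrt{r}\,D_1(R+2\pi) \qquad\text{for all } \tx\in\tX_R.
\end{equation}
Let $c_0=\sqrt{r}\,D_1(3\pi)$.
If $|x'|_{s(x)}\leq R$, then lifting $x$ and $x'$ to $\tX_{\pi}$ and using \eqref{eqn:d}, \eqref{eqn:s-sigma} and Lemma~\ref{lem:bounded}, we get
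$$d\big(s(x),s(x')\big)\leq 2c_0+D_1(e^{c_0}R+2\pi).$$
Thus $s$ is a uniform section, and \eqref{item:exists} follows from \eqref{eqn:s-sigma}.

Suppose now that $Y$ is connected and Riemannian and that $\Gamma$ acts on it by isometries.
This action is cocompact, so $Y$ is complete.
Translating $(\tx,b)$ into a fixed compact set as in the proof of Lemma~\ref{lem:bounded}, we see that $d(\sigma(\tx,b),\sigma(\tx,b'))$ is bounded in terms of the distance from $b$ to $b'$ in~$Y$, independently of~$\tx$.
With \eqref{eqn:s-sigma}, this shows that $N=s(X)$ is at finite Hausdorff distance from $\sigma(\tX_R\times\{b'\})$ for all $R\geq\pi$ and $b'\in Y$.

Let $\gamma\in\Gamma$.
The function $\theta\circ\gamma$ is an angle function for $\rho(\gamma)^{-1}o$, so by Lemma~\ref{lem:angle} we have $\gamma\tX_{\pi}\subset\tX_R$ for some~$R$.
Hence
$$\rho(\gamma)\,\sigma(\tX_{\pi}\times\{b\})\subset\sigma(\tX_R\times\{\gamma b\}),$$
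and $\rho(\gamma)N$ lies in a bounded neighborhood of~$N$.
The same is true for $\gamma^{-1}$, which proves \eqref{item:parallel}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform sections have a transverse limit sphere} \label{sec:limit}

In this section $s$ is any uniform section, with function $D$ and image $N=s(X)$.
No group action is involved.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A descent lemma}

It is easy to move inside $N$ so as to increase the norm of a given vector.
A degree argument shows that every point is reached by such a move, and we then run the move backwards.

\begin{lemma} \label{lem:descent}
There exists $D_*\geq D(2)$ such that for all $u\in X$ and $y'\in N$, some point $y''\in N$ satisfies
$$d(y',y'')\leq D_* \qquad\text{and}\qquad |u|_{y''}\leq\max\big(2,\tfrac12|u|_{y'}\big).$$
\end{lemma}

\begin{proof}
Choose a subspace of $V$ of signature $(p,1)$ and let $P\simeq\HH^p$ be one of the two components of its intersection with~$X$.
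Any $y\in\Sy$ meets this subspace in exactly a line: at least a line by a dimension count, and at most a line because $y$ is negative definite.
Thus $y\cap P$ is a single point $\varpi(y)$, depending continuously on~$y$.
Set $D_0=D(1)$.
By Definition~\ref{def:uniform},
\begin{equation} \label{eqn:varpi}
d\big(y,s(\varpi(y))\big)\leq D_0 \qquad\text{for all } y\in N.
\end{equation}

Let $\lambda=6e^{2D_0}$.
For $x\in P$, decompose $u=u_-+u_+$ with respect to $s(x)$, and put $a=|u_-|_{s(x)}\geq 1$ and $w=u_+/a$.
Then $\langle w,w\rangle=1-a^{-2}$ and $|u|_{s(x)}^2=2a^2-1$.
Define
$$x^*=\sqrt{1+\lambda^2\langle w,w\rangle}\;\frac{u_-}{a}-\lambda w\ \in X
\qquad\text{and}\qquad T(x)=\varpi\big(s(x^*)\big)\in P.$$
We have
\begin{equation} \label{eqn:xstar}
|x^*|_{s(x)}\leq 1+2\lambda \qquad\text{and}\qquad |\langle u,x^*\rangle|\geq\lambda\,a\,\langle w,w\rangle.
\end{equation}
By \eqref{eqn:varpi} and \eqref{eqn:xstar}, the distance from $s(x)$ to $s(T(x))$ is at most $D_2:=D_0+D(1+2\lambda)$.
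Hence $|\langle x,T(x)\rangle|\leq e^{D_2}$ by \eqref{eqn:CS} and \eqref{eqn:d}.
In other words, the continuous map $T:P\to P$ moves points by a bounded amount for the hyperbolic metric of~$P$.
It is therefore properly homotopic to the identity, hence surjective.

Choose $x\in P$ with $T(x)=\varpi(y')$ and set $y''=s(x)$.
By \eqref{eqn:varpi} we have $d(y',y'')\leq D_*:=D_0+D_2$ and $d(y',s(x^*))\leq 2D_0$.
Suppose $|u|_{y''}>2$.
Then $\langle w,w\rangle>1/2$ and $a\geq|u|_{y''}/\sqrt2$, so that
$$|u|_{y'}\geq e^{-2D_0}\,|u|_{s(x^*)}\geq e^{-2D_0}\,|\langle u,x^*\rangle|\geq\frac{6}{2\sqrt2}\,|u|_{y''}\geq 2\,|u|_{y''}. \qedhere$$
\end{proof}

\begin{proposition} \label{prop:chain}
Any two points $y,y'\in N$ are joined by a chain of points of $N$ with at most $2\mu_r(y,y')+3$ steps, each of length at most~$D_*$.
In particular, $p\geq r$.
\end{proposition}

\begin{proof}
Choose $u\in X\cap y$ as in \eqref{eqn:u}.
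Starting from $y'$ and applying Lemma~\ref{lem:descent} at most $2\mu_r(y,y')+1$ times, we reach a point $y''\in N$ with $|u|_{y''}\leq 2$.
Then $d(y'',s(u))\leq D(2)$ and $d(s(u),y)\leq D(1)$, which completes the chain.

The set $N$ is unbounded, since $X$ is unbounded and $|x|_{s(x)}=1$.
Therefore $\mu_r$ does not vanish identically, and so $p\geq r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The limit set} \label{subsec:limit}

Let $Z$ be the graph whose vertex set is a maximal $1$-separated subset of~$N$, two vertices being adjacent when their distance is at most $D_*+2$.
It is locally finite, and by Proposition~\ref{prop:chain} it is connected and satisfies the hypothesis of Fact~\ref{fact:KLP}.
We call
$$\Lambda:=\xi(\partial_{\infty}Z)$$
the \emph{limit set} of~$s$.
It is the set of limits, in the Grassmannian, of sequences of $N$ going to infinity in~$\Sy$.
This description is unchanged if $N$ is replaced by a set at finite Hausdorff distance.
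Consequently,
\begin{equation} \label{eqn:invariance}
\text{if } g\in G \text{ and } gN \text{ is at finite Hausdorff distance from } N, \text{ then } g\Lambda=\Lambda.
\end{equation}

\begin{proposition} \label{prop:sphere}
\begin{enumerate}[(1)]
  \item\label{item:partition} Each nonzero isotropic vector of $V$ lies in exactly one plane of~$\Lambda$, and $\Lambda$ is homeomorphic to~$S^{p-1}$.
  \item\label{item:shrink} For each $\varepsilon>0$ there is $R_{\varepsilon}>0$ with the following property: for all $y\in N$ and $W\in\Lambda$, some $y'\in N$ satisfies $d(y,y')\leq R_{\varepsilon}$ and $|v|_{y'}\leq\varepsilon|v|_y$ for all $v\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{item:partition} Uniqueness is part of Fact~\ref{fact:KLP}.
Given an isotropic $v\neq 0$, choose $x_n\in X$ with $\RR x_n\to\RR v$.
Then $|x_n|_o\to+\infty$ while $|x_n|_{s(x_n)}=1$, so $s(x_n)$ goes to infinity.
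A subsequence converges to some $W\in\Lambda$, and $v\in W$ because $x_n\in s(x_n)$.

Each $W\in\Lambda$ is the graph of a linear map $A_W:o\to o^{\perp}$ preserving $|\cdot|_o$.
Fix a unit vector $u_0\in o$.
By what precedes, $W\mapsto A_Wu_0$ is a continuous bijection from the compact space $\Lambda$ to the unit sphere of $o^{\perp}$, hence a homeomorphism.

\eqref{item:shrink} Apply Fact~\ref{fact:KLP}.\eqref{item:contract} to a geodesic ray of $Z$ from a vertex within distance $1$ of $y$ to $\xi^{-1}(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
By Proposition~\ref{prop:section}.\eqref{item:exists} there is a uniform section.
Complete $u_0$ to an orthonormal basis $(u_0,\dots,u_q)$ of~$o$.
The maps $A_Wu_0\mapsto A_Wu_i$, for $1\leq i\leq q$, are $q$ continuous orthonormal tangent vector fields on $S^{p-1}$.
By Adams' theorem \cite{ada62}, $2^{\nu(q)}$ divides~$p$.
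\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The stabilizer of the limit set acts properly} \label{sec:proper}

We keep the notation of Section~\ref{sec:limit} and denote by $J$ the stabilizer of $\Lambda$ in~$G$, which is a closed subgroup.
We write $\Vert\cdot\Vert$ for the operator norm associated with $|\cdot|_o$, so that $\Vert g\Vert=\Vert g^{-1}\Vert=e^{d(o,go)}$ for $g\in G$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Attracting directions}

The next lemma is the only place where we use $(p,q)\neq(2,1)$ in an essential way.

\begin{lemma} \label{lem:image}
Suppose $(p,q)\neq(2,1)$.
Let $g_n\in J$ satisfy $\Vert g_n\Vert\to+\infty$ and $g_n/\Vert g_n\Vert\to f\in\mathrm{End}(V)$.
Then the image of $f$ is contained in a single plane of~$\Lambda$.
\end{lemma}

\begin{proof}
The image $E$ of $f$ is isotropic, since $\langle fv,fw\rangle=\lim\langle v,w\rangle/\Vert g_n\Vert^2=0$.
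The adjoint of $f$ for $\langle\cdot,\cdot\rangle$ is $\lim g_n^{-1}/\Vert g_n\Vert$, so its image $F$ is isotropic too.
We have $\mathrm{Ker}(f)=F^{\perp}$, and $f$ induces an isomorphism from $V/F^{\perp}=F^*$ to~$E$.
Let $j=\dim E=\dim F\leq r$.

For $W\in\Lambda$ we make two observations.
First, $f(W)$ is contained in a plane of~$\Lambda$, namely in any accumulation point of $(g_nW)$.
Second, by \eqref{eqn:Wperp}, the subspace $f(W)$ of $E\simeq F^*$ is the annihilator of $F\cap W^{\perp}=F\cap W$.
Let $k$ be the minimum of $\dim(F\cap W)$ over $W\in\Lambda$.
If $k=0$, then $E=f(W)$ for some~$W$ and we are done.

Suppose $k\geq 1$.
The minimum is attained on a nonempty open subset $\Lambda'$ of~$\Lambda$, on which $F\cap W$ depends continuously on~$W$.
Fix $W_0\in\Lambda'$ and an affine subspace $\mathcal{A}$ of $F\smallsetminus\{0\}$, of dimension $j-k$, meeting $F\cap W_0$ transversely in one point.
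Near $W_0$, the map $W\mapsto W\cap\mathcal{A}$ is continuous, and it is injective because the planes of $\Lambda$ meet only at~$0$.
Since $\Lambda$ is a manifold of dimension $p-1$, invariance of domain gives
$$p-1\leq j-k\leq r-1.$$
As $p\geq r$, this forces $p=r=j$ and $k=1$.
Our hypothesis then implies $\dim E\geq 3$.

Take $W_1\neq W_2$ in~$\Lambda'$.
The lines $F\cap W_1$ and $F\cap W_2$ are distinct, so $f(W_1)$ and $f(W_2)$ are distinct hyperplanes of~$E$.
They meet nontrivially because $\dim E\geq 3$, and each lies in a plane of~$\Lambda$.
They therefore lie in the same plane, which contains their sum~$E$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Orbits stay close to the section}

\begin{proposition} \label{prop:proper}
Suppose that $(p,q)\neq(2,1)$ and that $N$ lies in a bounded neighborhood of $J\cdot o$.
Then $J\cdot o$ is at finite Hausdorff distance from~$N$, and $J$ acts properly on~$X$.
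\end{proposition}

\begin{proof}
Let $R$ be such that $N$ lies in the closed $R$-neighborhood of $J\cdot o$.
Suppose by contradiction that $\delta_n:=d(h_no,N)\to+\infty$ for some $h_n\in J$.
Choose $y_n\in N$ with $d(h_no,y_n)\leq\delta_n+1$, and $k_n\in J$ with $d(k_no,y_n)\leq R$.
The elements $g_n=k_n^{-1}h_n$ of $J$ satisfy
$$e^{\delta_n-R}\leq\Vert g_n\Vert\leq e^{\delta_n+1+R}.$$
After passing to a subsequence, $g_n/\Vert g_n\Vert$ converges to some $f$ of norm~$1$.
By Lemma~\ref{lem:image}, the image of $f$ lies in a plane $W\in\Lambda$.

Fix $0<\varepsilon<e^{-2R-1}$.
Applying Proposition~\ref{prop:sphere}.\eqref{item:shrink} to $y_n$ and $k_nW\in\Lambda$, we find $y'_n\in N$ such that the point $c_n=k_n^{-1}y'_n$ satisfies
$$d(o,c_n)\leq R+R_{\varepsilon} \qquad\text{and}\qquad |v|_{c_n}\leq\varepsilon e^R\,|v|_o \quad\text{for all } v\in W.$$
For $|w|_o=1$ it follows that
$$\frac{|g_nw|_{c_n}}{\Vert g_n\Vert}\leq\varepsilon e^R+e^{R+R_{\varepsilon}}\,\Big\Vert\frac{g_n}{\Vert g_n\Vert}-f\Big\Vert.$$
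By \eqref{eqn:d}, the maximum of $|g_nw|_{c_n}$ over such $w$ is $e^{d(c_n,g_no)}=e^{d(y'_n,h_no)}$, which is at least $e^{\delta_n}$.
Hence $e^{-1-R}\leq\varepsilon e^R$ in the limit, contrary to the choice of~$\varepsilon$.

Increasing $R$, we may thus assume that $J\cdot o$ lies in the closed $R$-neighborhood of~$N$.
Let $\mathcal{K}=\{x\in X ~|~ |x|_o\leq R'\}$, and suppose that $g\in J$ and that $x$ and $gx$ belong to~$\mathcal{K}$.
Choose $y\in N$ with $d(y,go)\leq R$.
Then $|gx|_y\leq e^R|gx|_{go}\leq e^RR'$, and so $d(y,s(gx))\leq D(e^RR')$.
Since $s(\mathcal{K})$ is compact, $d(o,go)$ is bounded in terms of~$R'$.
This is properness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s$ be the uniform section given by Proposition~\ref{prop:section}.
By part~\eqref{item:parallel} of that proposition and \eqref{eqn:invariance}, we have $\rho(\Gamma)\subset J$.
By part~\eqref{item:exists}, Proposition~\ref{prop:proper} applies.
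Thus $J$ acts properly on~$X$, and so does the closure of $\rho(\Gamma)$.
The action is cocompact because $\Gamma$ acts cocompactly on $\tX\times Y$, hence on~$\tX$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure of the stabilizer} \label{sec:structure}

We are now in the setting of Theorem~\ref{thm:main}, with $s$, $N$, $\Lambda$ and $J$ as in its proof.
Let $J_0$ be the identity component of~$J$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Three lemmas}

\begin{lemma} \label{lem:maximal}
Let $L$ be a closed subgroup of $G$ acting properly on~$X$.
If $N$ lies in a bounded neighborhood of $L\cdot o$, then $L\subset J$.
\end{lemma}

\begin{proof}
Let $R$ be the size of the neighborhood and fix $x_0\in X\cap o$.
For $g\in L$, choose $h\in L$ with $d(s(gx_0),ho)\leq R$.
Then $|h^{-1}gx_0|_o\leq e^R$, so by properness $h^{-1}g$ lies in a fixed compact set.
Hence $go$ is uniformly close to~$N$.
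The $L$-invariant set $L\cdot o$ is therefore at finite Hausdorff distance from~$N$, and we conclude by \eqref{eqn:invariance}.
\end{proof}

\begin{lemma} \label{lem:alternative}
Either $J_0$ is compact, or $J_0$ is reductive of real rank one, with compact center and finite index in~$J$.
\end{lemma}

\begin{proof}
The group $J$ acts properly and transitively by isometries on $(J\cdot o,d)$, which is quasi-isometric to the graph $Z$ by Propositions \ref{prop:chain} and~\ref{prop:proper}.
By the \v{S}varc--Milnor lemma, $J$ is compactly generated and quasi-isometric to~$Z$.
It is thus hyperbolic, with boundary $\Lambda\simeq S^{p-1}$, where $p\geq 2$.

The preimage $\widetilde{J}$ of $J$ in $\Isom(\tX)$ acts properly on~$\tX$.
Hence $\widetilde{J}\times\Isom(Y)$ acts properly on $\tX\times Y$.
It contains the discrete group $\Gamma$, which acts cocompactly, so $\Gamma$ is a uniform lattice in it.
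It follows that $\widetilde{J}$ is unimodular, and so is its quotient $J$ by the discrete group of deck transformations.

By Fact~\ref{fact:CCMT}, the Lie group $J$ has a compact normal subgroup with quotient either discrete, or virtually connected and simple of real rank one.
These are the two cases of the lemma.
\end{proof}

\begin{lemma} \label{lem:split}
If $C:=J_0$ is compact, then $J$ has a finite-index subgroup of the form $\Delta\times C$, with $\Delta$ discrete and torsion-free.
\end{lemma}

\begin{proof}
The normalizer of $C$ in $G$ contains $J$ and is real algebraic, so it has finitely many components.
Its identity component is $CH$, where $H$ is the identity component of the centralizer of~$C$.
The group $H$ preserves the isotypic components $V_1,\dots,V_k$ of the $C$-module $V\otimes\CC$.
The arguments of the determinants on the $V_i$ define a homomorphism $\varphi:H\to\TT^k$.

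Let $T\subset H$ be the identity component of the center of~$C$.
It acts by scalars on each~$V_i$, so $\varphi|_T$ has finite kernel.
Choose a subtorus $\TT'$ with $\varphi(T)\,\TT'=\TT^k$ and $\varphi(T)\cap\TT'$ finite, and set $H'=\varphi^{-1}(\TT')$.
Then $H'$ is closed, $CH=CH'$, and $C\cap H'$ is finite.
The closed group $\Delta'=J\cap H'$ has identity component contained in $C\cap H'$, hence is discrete, and $\Delta'C$ has finite index in~$J$.

Since $\Delta'$ acts properly discontinuously and cocompactly on the connected manifold~$X$, it is finitely generated.
By Selberg's lemma it has a torsion-free subgroup $\Delta$ of finite index, and $\Delta\cap C$ is trivial.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proofs of Theorem~\ref{thm:dichotomy} and of the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $J_0$ is noncompact, then by Lemma~\ref{lem:alternative} the group $\Gamma$ is standard and $J_0$ is as required in~(1).

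Suppose that $J_0$ is compact, and let $\Delta\times C$ be given by Lemma~\ref{lem:split}.
It contains a finite-index subgroup of $\rho(\Gamma)$, and $\Delta$ acts properly discontinuously and cocompactly on~$X$.
The set $N$ lies in a bounded neighborhood of the orbit of $o$ under any finite-index subgroup of $\rho(\Gamma)$ or of~$\Delta$.
If such a subgroup were contained in a closed connected group $L$ acting properly on~$X$, then Lemma~\ref{lem:maximal} would give $L\subset J_0$, which is impossible since $N$ is unbounded.
Thus neither $\Gamma$ nor $\Delta$ is standard, and (2) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:existence}]
The space $\HH^{2,1}$ has compact quotients, so we may assume $(p,q)\neq(2,1)$.
In case~(2) of Theorem~\ref{thm:dichotomy} we use the group~$\Delta$.
In case~(1) we use a uniform lattice of the noncompact simple factor of~$J_0$, which exists by Borel \cite{bor63}.
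The last assertion follows from Fact~\ref{fact:known}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fiber}]
We have $p\geq r\geq 2$ and $(p,r)\neq(2,2)$, so $\mathfrak{so}(p,r)$ is simple.
If the Zariski closure of $\rho(\Gamma)$ contains $\SO(p,r)_0$, then the Lie algebra of $J$ is an ideal.
It is a proper ideal because $J$ acts properly on~$X$, hence $J$ is discrete.

If $\rho(\Gamma)$ is discrete, then by Theorem~\ref{thm:main} and Selberg's lemma it has a finite-index subgroup $\Delta$ acting freely, properly discontinuously and cocompactly on~$X$.
The projection $\tX\times Y\to X$ descends to a submersion of closed manifolds $\rho^{-1}(\Delta)\backslash(\tX\times Y)\to\Delta\backslash X$, which is a fiber bundle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lorentz}]
Here $(p,q)=(n-1,1)\neq(2,1)$.
Theorem~\ref{thm:any} shows that $p$ is even, and the rest is Theorem~\ref{thm:dichotomy}.
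\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples} \label{sec:examples}

The following elementary constructions show that none of the features of Theorems \ref{thm:main} and~\ref{thm:dichotomy} can be removed.
In each of them the group acts on $X\times Y$, and one passes to $\tX\times Y$ by taking all lifts.

\begin{example}[Nondiscrete projections] \label{ex:irreducible}
The group $\SU(k,1)\subset\OO(2k,2)$ acts properly and transitively on $X$ for $(p,q)=(2k,1)$.
An irreducible uniform lattice $\Gamma$ of $\SU(k,1)\times\SU(k,1)$ acts properly discontinuously and cocompactly on the product of $X$ with complex hyperbolic $k$-space, and $\rho(\Gamma)$ is dense in $\SU(k,1)$.
\end{example}

\begin{example}[The compact factor] \label{ex:compact}
By Kassel \cite{kas12}, some Zariski-dense discrete subgroup of $\SO(4,2)$ acts properly discontinuously and cocompactly on $\SO(4,2)/\mathrm{U}(2,1)$.
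Through the local isomorphism of $\SO(4,2)$ with $\SU(2,2)$, this space corresponds to the space of negative lines of~$\CC^{2,2}$, over which $X\subset\CC^{2,2}=\RR^{4,4}$ is a circle bundle.
We obtain a torsion-free, Zariski-dense discrete subgroup $\Delta$ of $\SU(2,2)$ acting properly discontinuously and cocompactly on~$X$, for $(p,q)=(4,3)$.

Let $\Gamma=\Delta\times\ZZ$ act on $X\times\RR$, where $\Delta$ acts trivially on $\RR$ and the generator of $\ZZ$ acts by $(x,t)\mapsto(e^{i}x,t+1)$.
The action is properly discontinuous and cocompact, and the closure of $\rho(\Gamma)$ is $\Delta\times\mathrm{U}(1)$.
Since $\SU(2,2)$ has real rank two, Theorem~\ref{thm:dichotomy}.(1) shows that $\Gamma$ is not standard.
\end{example}

\begin{example}[Anti-de Sitter $3$-space] \label{ex:AdS3}
For $(p,q)=(2,1)$, identify $X$ with $\SL_2(\RR)$, on which $\SL_2(\RR)\times\SL_2(\RR)$ acts by left and right multiplication.
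Let $\Gamma$ be a torsion-free uniform lattice of $\SL_2(\RR)\times\SL_2(\RR)$, acting on $X\times\HH^2$ by
$$(\gamma_1,\gamma_2)\cdot(x,b)=(\gamma_1x\gamma_2^{-1},\gamma_2b).$$
The map $(g,h)\mapsto(gh^{-1},h\,\SO(2))$ from $\SL_2(\RR)\times\SL_2(\RR)$ onto $X\times\HH^2$ is $\Gamma$-equivariant and proper, so the action is properly discontinuous and cocompact.
The group $\rho(\Gamma)$ is a uniform lattice of $\OO(2,2)$, and it does not act properly on $X$ because point stabilizers in $\OO(2,2)$ are noncompact.
In this signature $\Lambda$ is one of the two rulings of the isotropic quadric, and its stabilizer is too large for Lemma~\ref{lem:image} to hold.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{CCMT}

\bibitem[Ad]{ada62}
J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962), 603--632.

\bibitem[Al]{all26}
S.~Allout, \emph{Closed locally symmetric spacetimes}, arXiv:2610.25542.

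\bibitem[AH]{ah25}
S.~Allout, M.~Hanounah, \emph{Completeness of compact locally symmetric Lorentz manifolds}, arXiv:2503.07843.

\bibitem[B]{bor63}
A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.

\bibitem[CCMT]{ccmt}
P.-E. Caprace, Y.~Cornulier, N.~Monod, R.~Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. 17 (2015), 2903--2947.

\bibitem[E]{ebe82}
P.~Eberlein, \emph{Isometry groups of simply connected manifolds of nonpositive curvature II}, Acta Math. 149 (1982), 41--69.

\bibitem[G]{gre74}
L.~Greenberg, \emph{Commensurable groups of Moebius transformations}, in Discontinuous groups and Riemann surfaces, Ann. of Math. Studies 79 (1974), 227--237.

\bibitem[KLP]{klp18}
M.~Kapovich, B.~Leeb, J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018), 3827--3923.

\bibitem[Ka]{kas12}
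F.~Kassel, \emph{Deformation of proper actions on reductive homogeneous spaces}, Math. Ann. 353 (2012), 599--632.

\bibitem[KMT]{kmt}
F.~Kassel, Y.~Morita, N.~Tholozan, \emph{Compact quotients of homogeneous spaces and homotopy theory of sphere bundles}, arXiv:2601.05857.

\bibitem[KT]{kt}
F.~Kassel, N.~Tholozan, \emph{Sharpness of proper and cocompact actions on reductive homogeneous spaces}, arXiv:2410.08179.

\bibitem[Ko]{kob22}
T.~Kobayashi, \emph{Conjectures on reductive homogeneous spaces}, arXiv:2204.08854.

\bibitem[KY]{ky05}
T.~Kobayashi, T.~Yoshino, \emph{Compact Clifford--Klein forms of symmetric spaces---revisited}, Pure Appl. Math. Q. 1 (2005), 591--663.

\bibitem[Ku]{kul81}
R.~S. Kulkarni, \emph{Proper actions and pseudo-Riemannian space forms}, Adv. Math. 40 (1981), 10--51.

\bibitem[LM]{lm22}
T.~Leistner, T.~Munn, \emph{Completeness of certain compact Lorentzian locally symmetric spaces}, arXiv:2211.02380.

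\bibitem[LR]{lr}
K.~Li, J.~M. Riestenberg, \emph{Non-existence of compact quotients of $\mathbf{H}^{4,2}$}, arXiv:2612.23241.

\bibitem[Z]{zeg98}
A.~Zeghib, \emph{On closed anti de Sitter spacetimes}, Math. Ann. 310 (1998), 695--716.

\end{thebibliography}

\end{document}
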